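\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Almost Commuting Matrices in Fixed Dimension -- \\
Polynomial Bounds for the H\"older Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Def.}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hfill $\blacksquare$ \par\medskip}
\newcommand{\QEDrem}{\hfill $\blacklozenge$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
We estimate the distance from a pair of arbitrary complex $n \times n$ matrices
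to the commuting pairs by a power of the commutator. The best exponent is
shown to lie between $1/(4n^2)$ and $1/\lfloor \sqrt{n} \rfloor$.
\end{abstract}

In 1969 Rosenthal asked whether almost commuting matrices are close to commuting
matrices~\cite{Ro}. For matrices of a fixed size, Luxemburg and Taylor showed that
they are, without giving a rate~\cite{LT}. If one of the matrices is Hermitian,
Pearcy and Shields bounded the distance by a multiple of the square root of the
norm of the commutator~\cite{PS}. For arbitrary matrices the rate has, to our
knowledge, remained open. Here we show that the square root law fails, and that the
best exponent lies between two negative powers of the dimension. The setting and
the results are given in Sections~\ref{sec1} and~\ref{sec2}.

The problem is hard because its symmetry group is not compact. Near a nilpotent
pair the spectral projectors are unbounded, and there need not be any gap between
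the eigenvalues. Section~\ref{sec3} gives a few examples, and in
Section~\ref{sec4} we use the non-compactness to construct pairs with a very small
commutator which are comparatively far from commuting. The estimate in the other
direction is reduced to a theorem over valued fields (Section~\ref{sec5}), which is
proved in Sections~\ref{sec6}--\ref{sec8}.

\section{Pairs of Matrices and the Commuting Variety} \label{sec1}
Let $n \geq 2$. We write $M_n(K)$ for the $n \times n$ matrices over a ring~$K$,
and $\|.\|$ for the operator norm on~$M_n(\C)$. The pairs $(A,B) \in M_n(\C)^2$
whose commutator $[A,B]=AB-BA$ vanishes form the {\em commuting variety}.
The distance to this variety is
\[ \Delta(A,B) \;=\; \min \Big\{ \max \big( \|A-\hat{A}\|,\, \|B-\hat{B}\| \big)
\;:\; [\hat{A},\hat{B}]=0 \Big\} \:. \]
It is homogeneous,
\begin{equation} \label{homog}
\Delta(cA,cB) \;=\; |c|\: \Delta(A,B) \qquad \text{for } c \in \C\:.
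\end{equation}
We refer to a simultaneous similarity
\[ (A,B) \;\to\; (U^{-1} A U,\; U^{-1} B U) \]
as a {\em gauge transformation}. Gauge transformations preserve the commuting
variety, but they can change both~$\Delta(A,B)$ and~$\|[A,B]\|$ by arbitrarily
large factors.

Two facts of linear algebra will be used over various fields~$K$. First, by the
cyclicity of the trace, the entries of a commutator satisfy the linear relations
\begin{equation} \label{syz}
\Tr \big( A^m\, [A,B] \big) \;=\; 0 \qquad \text{for all } m \geq 0\:.
\end{equation}
Second, the $2n^2$-dimensional space $M_n(K)^2$ carries the non-degenerate
alternating form
\begin{equation} \label{omega}
\omega \big( (P,Q),\, (P',Q') \big) \;=\; \Tr (Q P') - \Tr (Q' P) \:.
\end{equation}
The $\omega$-orthogonal complement of a $d$-dimensional subspace~$W$ has dimension
$2n^2-d$, and it contains the kernel of~$\omega|_W$. Hence
\begin{equation} \label{rank}
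\operatorname{rank}\, \omega|_W \;\geq\; 2\,(d-n^2)\:.
\end{equation}

\section{The H\"older Exponent, Statement of the Results} \label{sec2}
\begin{Def} \label{deftheta}
The {\bf H\"older exponent} $\theta_n$ is the supremum of all~$\theta \geq 0$ for
which there is a constant~$C$ such that
\[ \Delta(A,B) \;\leq\; C\: \|[A,B]\|^\theta \qquad
\text{for all $A,B \in M_n(\C)$ with $\|A\|, \|B\| \leq 1$}\:. \]
\end{Def}
Since~$C$ may depend on~$n$, the exponent does not depend on the choice of the norm.
By~(\ref{homog}), the unit ball can be replaced by any other ball around the origin.

The commuting variety is defined by~$n^2$ quadratic equations. The effective
{\L}ojasiewicz inequality of Ji, Koll\'ar and Shiffman~\cite{JKS} therefore gives
$\theta_n \geq c^{-n^2}$ with an absolute constant~$c>1$, and scaling gives
$\theta_n \leq \frac{1}{2}$. We know of no better bounds in the literature.
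Our main theorem replaces the exponential lower bound by a polynomial one.

\begin{Thm} \label{thmlower}
For every~$n$ there is a constant~$C_n$ such that all $A,B \in M_n(\C)$ with
$\|A\|, \|B\| \leq 1$ satisfy
\[ \Delta(A,B) \;\leq\; C_n\: \|[A,B]\|^{\frac{1}{4n^2}} \:. \]
\end{Thm}
The next theorem shows that the loss of a power of~$n$ cannot be avoided.

\begin{Thm} \label{thmupper}
Let $\ell \geq 2$. There are matrices $A(t)$, $B(t)$ of size~$\ell(\ell+1)$ with
entries in~$\Z[t]$ and a constant~$c>0$ such that for all small~$t>0$,
\[ \| [A(t),B(t)] \| \;=\; t^{\ell+1} \qquad \text{and} \qquad
\Delta \big( A(t),B(t) \big) \;\geq\; c\, t \:. \]
Moreover, $\theta_n \leq 1/(\ell+1)$ for every $n \geq \ell(\ell+1)$.
\end{Thm}
In particular, the square root law is false for every~$n \geq 6$.
Choosing $\ell = \lfloor \sqrt{n} \rfloor - 1$ if~$n \geq 9$, and using
$\theta_n \leq \frac{1}{2}$ otherwise, we can combine the two theorems.

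\begin{Corollary} \label{cor}
For every $n \geq 2$,
\[ \frac{1}{4n^2} \;\leq\; \theta_n \;\leq\; \frac{1}{\lfloor \sqrt{n} \rfloor} \:. \]
\end{Corollary}
Thus $\log(1/\theta_n)$ is of the order~$\log n$. We do not determine the precise
power of~$n$, and our proof gives no explicit value for~$C_n$.

Most of the earlier work concerns estimates which are uniform in~$n$. In the
operator norm, such estimates fail for unitary and for general
matrices~\cite{Vo, Ch}. They hold for Hermitian pairs~\cite{Lin}, even with the
exponent~$\frac{1}{2}$~\cite{KS}. For Hermitian pairs there are also uniform
H\"older estimates in the normalized Hilbert--Schmidt norm (see~\cite{Gl, BK}).
Corollary~\ref{cor} shows that for arbitrary pairs no positive exponent works in
all dimensions, whichever norms and constants are used.

On the algebraic side, Sethuraman and \v{S}ivic proved that for~$k \geq 2$ and
large~$n$ the pairs commuting modulo~$t^k$ form a reducible variety~\cite{SS}.
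For the normality of the commuting scheme see the recent paper~\cite{SY}.
Our proofs do not use these results.

\section{Discussion and First Examples} \label{sec3}
The bound $\theta_n \leq \frac{1}{2}$ is seen by rescaling any non-commuting pair:
the commutator of~$(tA,tB)$ is of the order~$t^2$, whereas by~(\ref{homog}) its
distance to the commuting variety is of the order~$t$.

The following standard example shows that Theorem~\ref{thmlower} cannot follow
from the number and the degree of the equations alone.
\begin{Example} \em
The $N$ quadratic polynomials
\[ x_2 - x_1^2\:,\quad x_3 - x_2^2\:,\quad \ldots\:,\quad x_N - x_{N-1}^2\:,
\quad x_N^2 \]
have the origin as their only common zero. At the point $x_i = t^{2^{i-1}}$ the
last polynomial has the value~$t^{2^N}$, and all the others vanish. The distance
of this point to the origin is at least~$t$. Hence the exponent of this system is
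at most~$2^{-N}$. \QEDrem
\end{Example}

Here and in the next section we use the matrices
\begin{equation} \label{betaeta}
\beta = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad
\eta = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix},
\end{equation}
which have no common eigenvector.
\begin{Example} \label{ex6} \em
Let $n=6$ and set, in terms of $2 \times 2$ blocks,
\[ A(t) = \begin{pmatrix} 0 & t^2 \eta & -t^2 \beta \\ \Id & 0 & 0 \\
0 & t \Id & 0 \end{pmatrix}, \qquad
B(t) = \begin{pmatrix} 0 & -t^2 \beta & 0 \\ 0 & 0 & -t \beta \\
\Id & 0 & -t \eta \end{pmatrix}. \]
The only non-zero block of the commutator is~$t^3\, [\beta,\eta]$ in the upper
right corner. On the other hand, a commuting pair has a common eigenvector.
We shall see that if such pairs existed at the distance~$o(t)$, then their
eigenvectors would in the limit produce a common eigenvector of~$\beta$
and~$\eta$. This is the case~$\ell=2$ of Theorem~\ref{thmupper}. \QEDrem
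\end{Example}

Let us outline the proof of Theorem~\ref{thmlower}. We move the pair so as to
separate the eigenvalues of~$A$, and we allow the commutator to grow by a
controlled factor. If $\Id, A, \ldots, A^j$ are linearly independent, the
relations~(\ref{syz}) express~$j+1$ entries of the commutator in terms of the
others. Keeping only the other entries fixed leaves us with $n^2+j+1$ parameters.
By~(\ref{rank}), the form~$\omega$ has rank at least~$2(j+1)$ on this family, and
this forces~$A$ to have~$j+1$ well-separated eigenvalues at a generic point.
After at most~$n-1$ such moves, $A$ is close to a diagonalizable matrix whose
spectral projectors almost commute with~$B$. At this point a commuting pair can be
written down. All moves have the same length. For this reason, the losses in the
exponent add up and do not multiply.

\section{An Upper Bound for the Exponent} \label{sec4}
In this section we prove Theorem~\ref{thmupper}. It is independent of the later
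sections. The construction is a matrix-valued version of the action of symmetric
polynomials on an exterior power (cf.~\cite{LaTh}). Approximate common
eigenvectors of almost commuting matrices were studied by Bernstein~\cite{Bern}.

Let $e_0, \ldots, e_\ell$ be the standard basis of~$\C^{\ell+1}$. With~$\beta$
and~$\eta$ from~(\ref{betaeta}), we define an operator~$T$ on
$\C^{\ell+1} \otimes \C^2$ by
\[ T(e_i \otimes v) = e_{i+1} \otimes v \quad (i<\ell)\:, \qquad
T(e_\ell \otimes v) = e_0 \otimes \beta v + e_1 \otimes \eta v \:. \]
On $\C^{\ell+1} \otimes \C^{\ell+1} \otimes \C^2$, let~$T_1$ be the operator~$T$
acting on the first and third factors, and let~$T_2$ be the same operator acting on
the second and third factors. We put $e_{ij} = e_i \otimes e_j - e_j \otimes e_i$.
The commutator~$[T_1,T_2]$ annihilates $e_i \otimes e_j \otimes v$
unless~$i=j=\ell$, and
\[ [T_1,T_2]\, (e_\ell \otimes e_\ell \otimes v) \;=\;
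e_{01} \otimes [\beta,\eta]\, v \:. \]
In particular, it vanishes on the antisymmetric subspace
\[ H = H_1 \oplus \cdots \oplus H_\ell\:, \qquad
H_j = \bigoplus_{i=0}^{j-1} e_{ij} \otimes \C^2 \:, \]
which has dimension~$\ell(\ell+1)$. The operators $T_1+T_2$ and $T_1T_2+T_2T_1$
commute with the exchange of the first two factors. Therefore
\[ A_1 = (T_1+T_2)|_H \qquad \text{and} \qquad B_1 = T_1 T_2|_H \]
map~$H$ to itself. Explicitly, for $i<j<\ell$,
\[ A_1 (e_{ij} \otimes v) = (e_{i+1,j} + e_{i,j+1}) \otimes v\:, \qquad
B_1 (e_{ij} \otimes v) = e_{i+1,j+1} \otimes v \:, \]
and for $i<\ell$,
\begin{align*}
A_1 (e_{i\ell} \otimes v) &= e_{i+1,\ell} \otimes v + e_{i0} \otimes \beta v
+ e_{i1} \otimes \eta v \:, \\
B_1 (e_{i\ell} \otimes v) &= e_{i+1,0} \otimes \beta v + e_{i+1,1} \otimes \eta v \:.
\end{align*}
We have $[T_1+T_2,\, T_1T_2] = T_1\, [T_1,T_2] - [T_1,T_2]\, T_2$, and the first
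term vanishes on~$H$. It follows that
\begin{equation} \label{corner}
[A_1,B_1]\, (e_{\ell-1,\ell} \otimes v) \;=\; e_{01} \otimes [\beta,\eta]\, v \:,
\end{equation}
and that $[A_1,B_1]$ annihilates all other vectors $e_{ij} \otimes v$ with~$i<j$.

We now perform a gauge transformation and rescale. Let~$U_t$ be the operator which
multiplies~$H_j$ by~$t^j$, and set
\[ A(t) = t\; U_t^{-1} A_1 U_t\:, \qquad B(t) = t\; U_t^{-1} B_1 U_t \:. \]
This multiplies the block from~$H_j$ to~$H_k$ by~$t^{1+j-k}$. The blocks
with~$k>j+1$ vanish, so that in the obvious basis of~$H$ all entries lie in~$\Z[t]$.
From~(\ref{corner}) we obtain $\|[A(t),B(t)]\| = t^2 \cdot t^{\ell-1}$.

\begin{Lemma} \label{lemmafar}
There is $c>0$ such that $\Delta(A(t),B(t)) \geq c\,t$ for all small~$t>0$.
\end{Lemma}
\Proof Otherwise there is a sequence $t \to 0$ along which we find commuting pairs
at the distance~$o(t)$. Taking a common unit eigenvector
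$u = \sum_{i<j} e_{ij} \otimes u_{ij}$ of each of these pairs, we get
\begin{equation} \label{approxev}
A(t)\, u = \lambda u + o(t)\:, \qquad B(t)\, u = \mu u + o(t) \:.
\end{equation}
Since~$A(0)$ and~$B(0)$ are nilpotent, the number $r = \max(t, |\lambda|, |\mu|)$
tends to zero. The kernel of~$A(0)$ is~$H_\ell$, and $A(0)\,u = O(r)$.
Hence $u_{ij} = O(r)$ for~$j<\ell$. Passing to a subsequence, we can assume that
\[ \frac{(t,\lambda,\mu)}{r} \to (\tau,x,y) \neq 0\:, \qquad
u_{i\ell} \to u_i\:, \qquad \frac{u_{i,\ell-1}}{r} \to w_i \:, \]
where the vectors $u_0, \ldots, u_{\ell-1} \in \C^2$ are not all zero.
We take the $H_\ell$-components of~(\ref{approxev}), divide by~$r$ and pass to the
limit. With the convention $u_{-1} = w_{-1} = w_{\ell-1} = 0$, this gives for
$0 \leq i \leq \ell-1$ the equations
\begin{align}
w_i + \tau\, u_{i-1} &\;=\; x\, u_i \:, \label{limA} \\
w_{i-1} - \tau\, (\delta_{i0}\, \beta + \delta_{i1}\, \eta)\, u_{\ell-1}
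&\;=\; y\, u_i \:. \label{limB}
\end{align}

Suppose that~$\tau=0$. If $x \neq 0$, we obtain successively $u_{\ell-1}=0$,
$w_{\ell-2}=0$, $u_{\ell-2}=0$, and so on. If~$x=0$, then all~$w_i$ vanish, and
since~$y \neq 0$, so do all~$u_i$. Both cases are impossible.

Suppose that $\tau \neq 0$. Using~(\ref{limB}) for $i \geq 2$ and setting
$u_\ell=0$, we can write~(\ref{limA}) as
\[ \tau\, u_{i-1} \;=\; x\, u_i - y\, u_{i+1} \qquad (1 \leq i \leq \ell-1) \:. \]
Thus every~$u_i$ is a multiple of~$u_{\ell-1}$, and so is $w_0 = x u_0$.
In particular, $u_{\ell-1} \neq 0$. Now~(\ref{limB}) for~$i=0$ and~$i=1$ says
that~$u_{\ell-1}$ is an eigenvector of both~$\beta$ and~$\eta$, a contradiction.
\QED

The next lemma completes the proof of Theorem~\ref{thmupper}.
\begin{Lemma} \label{lemmamon}
The exponents satisfy $\theta_{n+1} \leq \theta_n$.
\end{Lemma}
\Proof Let $A, B \in M_n(\C)$ with $\|A\|, \|B\| \leq 1$, and put
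$\delta = \Delta(A \oplus 3, B \oplus 0)$. The commutators of~$(A,B)$ and of
$(A \oplus 3, B \oplus 0)$ have the same norm. Therefore it suffices to show that
$\Delta(A,B) = O(\delta)$, uniformly in~$A$ and~$B$. Since $\Delta(A,B) \leq 1$,
we may assume that~$\delta$ is small.

Let $(\hat{A}, \hat{B})$ be a commuting pair at the distance~$\delta$ from
$(A \oplus 3, B \oplus 0)$. On the circle $|\zeta|=2$, the resolvent
of~$A \oplus 3$ has norm at most one. Hence the Riesz projector~$\hat{E}$
of~$\hat{A}$ for this circle differs from $E = \Id \oplus 0$ by~$O(\delta)$.
It commutes with~$\hat{A}$ and~$\hat{B}$. The matrix
\[ U \;=\; \hat{E} E + (\Id-\hat{E})(\Id-E) \;=\; \Id + O(\delta) \]
satisfies $UE = \hat{E} U$. Thus $U^{-1} \hat{A} U$ and $U^{-1} \hat{B} U$ are block
diagonal. Their $n \times n$ blocks commute and differ from~$A$ and~$B$
by~$O(\delta)$. \QED

\section{A General Approximation Theorem} \label{sec5}
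We deduce Theorem~\ref{thmlower} from a statement over valued fields, in which no
constants appear.

\begin{Def}
A field $K \supset \C$ is called {\bf admissible} if it is algebraically closed and
complete with respect to a non-trivial, non-archimedean absolute value~$|.|$ which
is trivial on~$\C$.
\end{Def}
We write $\OO = \OO_K = \{ |x| \leq 1 \}$ and $\mm = \mm_K = \{ |x|<1 \}$.
The residue field~$\OO/\mm$ has characteristic zero. Field extensions are always
understood to extend the absolute value. For a matrix over~$K$ we denote by~$|A|$
the largest absolute value of its entries. Then $|AB| \leq |A|\,|B|$, and the trace
and the eigenvalues of~$A$ have absolute value at most~$|A|$.

\begin{Thm} \label{thmgen}
Let~$K$ be admissible and $0 \neq \eps \in \mm$. Suppose that $A, B \in M_n(\OO)$
satisfy
\[ \big| [A,B] \big| \;\leq\; |\eps|^{4n^2} \:. \]
Then there are an admissible extension~$L$ of~$K$ and commuting matrices
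$\hat{A}, \hat{B} \in M_n(L)$ with
\[ |A-\hat{A}| \leq |\eps| \qquad \text{and} \qquad |B-\hat{B}| \leq |\eps| \:. \]
\end{Thm}
This theorem is proved in Sections~\ref{sec6}--\ref{sec8}. To derive
Theorem~\ref{thmlower} from it, we need two classical results.
\begin{description}
\item[(CS)] {\em Curve selection} \cite[Chapter~8]{BCR}. If a point~$p$ lies in the
closure of a semialgebraic set~$S$, there is a real-analytic curve~$\gamma$,
defined near zero, with $\gamma(0)=p$ and $\gamma(t) \in S$ for small~$t>0$.
\item[(MC)] {\em Model completeness} \cite{Rob}. Let $P \subset L$ be algebraically
closed, non-trivially valued fields. Consider finitely many conditions of the form
$f=0$ or $|f| \leq |g|$, with polynomials~$f,g$ over~$P$. If they have a common
solution in~$L$, then they have one in~$P$.
\end{description}

Assume that Theorem~\ref{thmlower} is false for some~$n$. Then the semialgebraic set
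\[ S \;=\; \Big\{ (A,B,c) \;:\; \|A\|, \|B\| \leq 1,\;\; c>0,\;\;
\|[A,B]\| < c\: \Delta(A,B)^{4n^2} \Big\} \]
contains points with arbitrarily small~$c$. By compactness, its closure contains a
point with~$c=0$. Let $(A(t),B(t),c(t))$ be a curve as in~{\bf (CS)} through this
point. For small~$t>0$ we have $\Delta(A(t),B(t))>0$, so that the commutator is not
zero. It tends to zero as~$t \to 0$, and thus it vanishes at~$t=0$ to a finite
order~$m \geq 1$.

Let~$P$ be the field of convergent Puiseux series in~$t$, with the $t$-adic absolute
value. It is algebraically closed by the Newton--Puiseux theorem, and its completion
is admissible. We apply Theorem~\ref{thmgen} to~$A(t)$ and~$B(t)$ with
$\eps = t^{m/(4n^2)}$. By~{\bf (MC)}, the commuting pair can be chosen with entries
in~$P$. Evaluating it at small~$t>0$, we find that
\[ \Delta \big( A(t),B(t) \big)^{4n^2} \;=\; O(t^m) \:. \]
Since $c(t) \to 0$, the definition of~$S$ now gives $\|[A(t),B(t)]\| = o(t^m)$.
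This contradicts the choice of~$m$. Hence Theorem~\ref{thmlower} follows from
Theorem~\ref{thmgen}.

\section{Clusters of Eigenvalues, Choice of the Gauge} \label{sec6}
In this section~$K$ is any admissible field. We fix $0 \neq s \in \mm$ and put
$\sigma = |s| < 1$.

\begin{Def}
Two eigenvalues $\mu, \mu'$ of a matrix belong to the same {\bf cluster} if
$|\mu-\mu'| \leq \sigma$.
\end{Def}
By the ultrametric inequality, this is an equivalence relation.

Let $A \in M_n(\OO)$. Suppose that $\lambda_1, \ldots, \lambda_r \in \OO$ satisfy
$|\lambda_i - \lambda_k| > \sigma$ for~$i \neq k$, and that every eigenvalue of~$A$
lies in one of the discs $D_i = \{ x : |x-\lambda_i| \leq \sigma \}$. We denote
by~$E_i$ the spectral projector of~$A$ for the eigenvalues in~$D_i$, and we
define~$\hat{A}$ and~$R$ by
\begin{equation} \label{split}
\hat{A} = \sum_{i=1}^r \lambda_i\, E_i\:, \qquad A = \hat{A} + s\, R \:.
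\end{equation}
The rescaled remainder~$R$ commutes with the~$E_i$. Its eigenvalues lie in~$\OO$,
but its entries may be large. The next lemma provides a gauge in which~$R$ and~$B$
are bounded at the same time. The invariant lattice in its proof is the
non-archimedean analogue of the invariant norm of Rota and Strang~\cite{RS}.

\begin{Lemma} \label{lemmagauge}
Let $B \in M_n(\OO)$ with $|[A,B]| \leq \sigma^{n-1}$. Then
\begin{description}
\item[(i)] $|E_i| \leq \sigma^{1-n}$ and $|[E_i,B]| \leq \sigma^{1-n}\, |[A,B]|$.
\item[(ii)] There is an invertible matrix~$U$ with $|U| \leq \sigma^{1-n}$ and
$|U^{-1}| \leq 1$ such that the matrices $U^{-1} E_i U$ are diagonal with entries
in~$\{0,1\}$, and
\[ |U^{-1} R\, U| \leq 1\:, \qquad |U^{-1} B\, U| \leq 1 \:. \]
\end{description}
\end{Lemma}
\Proof Let~$\mathcal{R}$ be the $\OO$-algebra generated by~$R$ and the~$E_i$.
We claim that every $F \in \mathcal{R}$ satisfies
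\begin{equation} \label{Fbound}
|F| \leq \sigma^{1-n}\:, \qquad |[F,B]| \leq \sigma^{1-n}\, |[A,B]| \:.
\end{equation}
This contains~{\bf (i)}.

Write $F = \sum_i f_i(R)\, E_i$ with $f_i \in \OO[x]$. Let
$\mu_1, \ldots, \mu_n \in \OO$ be the eigenvalues of~$A$, listed with their
algebraic multiplicities. By the Chinese remainder theorem there is
$\varphi \in K[x]$ with
\[ \varphi(x) \;\equiv\; f_i \Big( \frac{x-\lambda_i}{s} \Big) \quad
\text{modulo} \prod_{k \,:\, \mu_k \in D_i} (x-\mu_k) \qquad \text{for all } i\:. \]
Then $F = \varphi(A)$. Consider a divided difference of~$\varphi$ of order~$m$,
whose nodes are~$m+1$ members of the list $\mu_1, \ldots, \mu_n$. We show by
induction on~$m$ that its absolute value is at most~$\sigma^{-m}$. If all nodes lie
in one disc~$D_i$, we may replace~$\varphi$ by $f_i((x-\lambda_i)/s)$. The divided
difference is then~$s^{-m}$ times a polynomial over~$\OO$ in the elements
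$(\mu_k-\lambda_i)/s \in \OO$. Otherwise two nodes~$\mu, \mu'$ satisfy
$|\mu-\mu'|>\sigma$. The divided difference is then the difference of two divided
differences of order~$m-1$, divided by~$\mu-\mu'$, and the induction hypothesis
applies.

Newton's interpolation formula and the Cayley--Hamilton theorem give
\[ F \;=\; \sum_{m=0}^{n-1} \varphi[\mu_1, \ldots, \mu_{m+1}]\;
(A-\mu_1) \cdots (A-\mu_m) \:. \]
Each product of the factors~$A-\mu_k$ has norm at most one, and its commutator
with~$B$ has norm at most~$|[A,B]|$. This proves~(\ref{Fbound}).

For~{\bf (ii)}, let $\Lambda \subset K^n$ be the $\OO$-module generated by the
vectors~$Fv$ with $F \in \mathcal{R}$ and $v \in \OO^n$. The characteristic
polynomial of~$R$ has coefficients in~$\OO$, so that~$\mathcal{R}$ is spanned
over~$\OO$ by the~$R^m E_i$ with~$m<n$. Thus~$\Lambda$ is finitely generated, and
by~(\ref{Fbound}),
\begin{equation} \label{sandwich}
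\OO^n \;\subset\; \Lambda \;\subset\; s^{1-n}\, \OO^n \:.
\end{equation}
Clearly, $\Lambda$ is invariant under~$R$ and the~$E_i$. It is also invariant
under~$B$, because $BFv = FBv - [F,B]\,v$ and $|[F,B]| \leq 1$.

We have $\Lambda = \bigoplus_i E_i \Lambda$. Each summand is a finitely generated
torsion-free module over a valuation ring, and is therefore free. We choose a basis
of each summand and take these~$n$ vectors as the columns of~$U$. Then
$\Lambda = U \OO^n$, and the $U^{-1} E_i U$ are diagonal. The bounds for~$U$
and~$U^{-1}$ follow from~(\ref{sandwich}), and the two remaining bounds express the
invariance of~$\Lambda$. \QED

As a first application, we obtain a commuting pair whenever~$A$ almost satisfies a
polynomial equation whose degree does not exceed the number of clusters.

\begin{Lemma} \label{lemmastop}
Let $A, B \in M_n(\OO)$, and suppose that~$A$ has at least~$j$ clusters, where
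$1 \leq j \leq n$. Assume that for a monic polynomial $p \in K[x]$ of degree~$j$,
\[ |p(A)| \leq \sigma^{2n-1} \qquad \text{and} \qquad
|[A,B]| \leq \sigma^{2n-1} \:. \]
Then there are commuting matrices $\hat{A}, \hat{B} \in M_n(K)$ with
$|A-\hat{A}| \leq \sigma$ and $|B-\hat{B}| \leq \sigma$.
\end{Lemma}
\Proof Every eigenvalue~$\mu$ of~$A$ satisfies
$|p(\mu)| \leq \sigma^{2n-1} \leq \sigma^j$. Hence~$p$ has a root at a distance at
most~$\sigma$ from~$\mu$. Roots obtained from different clusters have a distance
greater than~$\sigma$. It follows that there are exactly~$j$ clusters, and that the
roots $\lambda_1, \ldots, \lambda_j$ of~$p$ can serve as the centers
in~(\ref{split}). We apply Lemma~\ref{lemmagauge} with these centers.

For $i \neq k$, the matrix $U^{-1} (\lambda_i - \lambda_k + sR)\, U$ is
$\lambda_i-\lambda_k$ times a matrix which is congruent to~$\Id$ modulo~$\mm$.
So it has an inverse of norm less than~$\sigma^{-1}$. Therefore the matrix
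\[ Q \;=\; \sum_{i=1}^j E_i \prod_{k \neq i} (\lambda_i - \lambda_k + sR)^{-1} \]
satisfies $|U^{-1} Q\, U| \leq \sigma^{1-j}$, and thus $|Q| \leq \sigma^{2-2n}$.
Since $A E_i = (\lambda_i + sR)\, E_i$, we have $Q\, p(A) = sR = A - \hat{A}$.
This gives $|A-\hat{A}| \leq \sigma$.

The matrix $\hat{B} = \sum_i E_i B E_i$ commutes with~$\hat{A}$, and
$B - \hat{B} = \sum_i E_i\, [E_i,B]$. By Lemma~\ref{lemmagauge}~{\bf (i)}, we obtain
$|B-\hat{B}| \leq \sigma^{2-2n}\, |[A,B]| \leq \sigma$. \QED

\section{Generic Points, a Lower Bound for the Number of Clusters} \label{sec7}
A family with~$d$ parameters will be described by a single point over a larger
field, which we can differentiate with respect to the parameters.

\begin{Def} \label{defgeneric}
Let $K \subset L$ be admissible fields. A vector $z \in \OO_L^N$ is called
{\bf $d$-generic} over~$K$ if there are commuting $K$-linear derivations
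$\partial_1, \ldots, \partial_d$ of~$L$ such that
\begin{description}
\item[(i)] $|\partial_a x| \leq |x|$ for all $x \in L$ and all~$a$,
\item[(ii)] the vectors $\partial_1 z, \ldots, \partial_d z$ are linearly
independent modulo~$\mm_L$.
\end{description}
\end{Def}

The next lemma is a form of the non-archimedean maximum principle (compare the
description of the Shilov boundary in~\cite[\S2.4]{Be}). We derive it from the
following standard facts on the Tate algebra~$T_N$ of power series in
$x_1, \ldots, x_N$ over~$K$ whose coefficients tend to zero
(see~\cite[\S\S2.2--2.3]{Bo}).

The Gauss norm, which is the largest absolute value of the coefficients, is complete
and multiplicative. The ring~$T_N$ is Noetherian and factorial, its ideals are
closed, and its maximal ideals have height~$N$. For every proper
ideal~$\mathfrak{a}$ there is a continuous, finite, injective homomorphism
$T_{d'} \to T_N/\mathfrak{a}$, where~$d'$ is the Krull dimension
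of~$T_N/\mathfrak{a}$ (Noether normalization). This homomorphism is constructed by
substitutions of the form $x_i \to x_i \pm x_k^m$. Thus the variables of~$T_{d'}$
are mapped to the classes of polynomials with integer coefficients.

\begin{Lemma} \label{lemmamax}
Let~$K$ be admissible and $1 \leq d \leq N$. Let
$f, g_1, \ldots, g_{N-d} \in K[x_1, \ldots, x_N]$ with $g_i(0)=0$ for all~$i$.
Then there are an admissible extension~$L$ and a vector $z \in \OO_L^N$ which is
$d$-generic over~$K$, such that
\[ g_1(z) = \cdots = g_{N-d}(z) = 0 \qquad \text{and} \qquad |f(z)| \geq |f(0)| \:. \]
\end{Lemma}
\Proof By Krull's theorem, the local ring of $T_N/(g_1, \ldots, g_{N-d})$ at the
origin has dimension at least~$d$. Hence there is a prime ideal~$\mathfrak{p}$ with
\[ (g_1, \ldots, g_{N-d}) \;\subset\; \mathfrak{p} \;\subset\; (x_1, \ldots, x_N) \]
such that $\mathcal{A} = T_N/\mathfrak{p}$ has dimension~$d' \geq d$. We choose a
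Noether normalization $T_{d'} \subset \mathcal{A}$ with the variables
$u_b = \phi_b(x)$, where $\phi_b \in \Z[x_1, \ldots, x_N]$. Let~$F$ be the completion
of the field of fractions of~$T_{d'}$ in the Gauss norm, and let~$L$ be the
completion of an algebraic closure of~$F$. This field is admissible.

Since~$T_{d'}$ is integrally closed, the minimal polynomial
$X^m + a_1 X^{m-1} + \cdots + a_m$ of the class of~$f$ in~$\mathcal{A}$ has its
coefficients in~$T_{d'}$. Evaluating at the origin, we find that
\[ |f(0)| \;\leq\; \max_i |a_i|^{1/i} \:. \]
The right side is the largest absolute value of a root of this polynomial in~$L$.
We embed~$\mathcal{A}$ into~$L$ over~$T_{d'}$ in such a way that~$f$ is mapped to such
a root, and we let~$z_i$ be the image of~$x_i$. Then $g_i(z)=0$ and
$|f(z)| \geq |f(0)|$. Since~$\mathcal{A}$ is a finite Banach module over~$T_{d'}$,
the open mapping theorem shows that the embedding is continuous. The powers of~$z_i$
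are therefore bounded, which means that~$|z_i| \leq 1$.

The derivations $\partial_a = \partial/\partial u_a$, $a \leq d$, satisfy
$|\partial_a x| \leq |x|$ on~$T_{d'}$. By the quotient rule and by continuity, they
extend to~$F$ with the same bound. They extend uniquely to the algebraic closure
of~$F$, and by uniqueness the extensions commute.

To verify the bound there, let~$F'$ be a finite extension of~$F$. The value group
$|F^\times| = |K^\times|$ is divisible, so that it is also the value group of~$F'$.
The residue characteristic is zero, so that by Ostrowski's theorem the extension has
no defect (see~\cite[\S3.3]{EP}). Thus it is unramified. This means that
$\OO_{F'} = \OO_F[\xi]$, where the minimal polynomial $q \in \OO_F[X]$ of~$\xi$
satisfies~$|q'(\xi)|=1$. Differentiating the equation $q(\xi)=0$ gives
$|\partial_a \xi| \leq 1$. Hence~$\partial_a$ maps~$\OO_{F'}$ to itself. Multiplying
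by elements of~$K$, we conclude that $|\partial_a x| \leq |x|$ on~$F'$. By continuity,
the derivations extend to~$L$ and satisfy Def.~\ref{defgeneric}~{\bf (i)}.

Finally, differentiating $u_b = \phi_b(z)$ gives
\[ \delta_{ab} \;=\; \sum_{i=1}^N \frac{\partial \phi_b}{\partial x_i}(z)\;
\partial_a z_i \qquad (1 \leq a,b \leq d)\:. \]
All factors lie in~$\OO_L$. Reducing modulo~$\mm_L$, we obtain
Def.~\ref{defgeneric}~{\bf (ii)}. \QED

We now show that a large family of almost commuting pairs must have many clusters.
This is a quantitative version of the known fact that varieties of commuting pairs
with a nilpotency condition are isotropic for~$\omega$ (see~\cite{Lu, GG}).

\begin{Prp} \label{prpcluster}
Let $K \subset L$ be admissible fields, and let $\eps, s \in K$ with
$0 < \sigma = |s| < |\eps|^2 < 1$. Suppose that
\[ (A,B) \;=\; (A_0,B_0) + \eps\, z \:, \]
where $A_0, B_0 \in M_n(\OO_K)$, and $z \in M_n(\OO_L)^2$ is $d$-generic over~$K$.
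If $|[A,B]| \leq \sigma^n$, then~$A$ has at least~$d-n^2$ clusters.
\end{Prp}
\Proof We set
\[ \alpha_a = \Tr (B\, \partial_a A)\:, \qquad
\Omega_{ab} = \eps^{-2}\, (\partial_a \alpha_b - \partial_b \alpha_a) \:. \]
The derivations commute and vanish on~$K$, so that
$\Omega_{ab} = \omega(\partial_a z, \partial_b z)$ with~$\omega$ as in~(\ref{omega}).
Thus $\Omega \in M_d(\OO_L)$. Applying~(\ref{rank}) over the residue field, we see
that the reduction of~$\Omega$ modulo~$\mm_L$ has rank at least~$2(d-n^2)$.

Let~$r$ be the number of clusters. We choose an eigenvalue~$\lambda_i$ in each of
them and apply Lemma~\ref{lemmagauge} over~$L$. Writing $X' = U^{-1} X U$ and
$\Theta_a = (\partial_a U)\, U^{-1}$, we have
\[ \partial_a A \;=\; U\, (\partial_a A')\, U^{-1} + [\Theta_a, A]\:, \qquad
\partial_a A' \;=\; \sum_{i=1}^r (\partial_a \lambda_i)\, E_i' + s\, \partial_a R' \:. \]
In the second equation we used that~$s$ and the entries of the~$E_i'$ lie in~$K$.
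It follows that
\[ \alpha_a \;=\; \sum_{i=1}^r \nu_i\; \partial_a \lambda_i \;+\; \gamma_a \:, \]
where
\[ \nu_i = \Tr (B' E_i')\:, \qquad
\gamma_a = s\, \Tr (B'\, \partial_a R') + \Tr \big( \Theta_a\, [A,B] \big) \:. \]
Lemma~\ref{lemmagauge}~{\bf (ii)} and Def.~\ref{defgeneric}~{\bf (i)} give
$|B'| \leq 1$, $|\partial_a R'| \leq 1$ and $|\Theta_a| \leq \sigma^{1-n}$.
Hence $|\gamma_a| \leq \sigma$, and therefore also
$|\partial_b \gamma_a| \leq \sigma < |\eps|^2$. We conclude that
\[ \Omega_{ab} \;-\; \eps^{-2} \sum_{i=1}^r \big( \partial_a \nu_i\; \partial_b \lambda_i
- \partial_b \nu_i\; \partial_a \lambda_i \big) \;\in\; \mm_L \:. \]
The subtracted matrix thus has its entries in~$\OO_L$ and has the same reduction
as~$\Omega$. Its rank is at most~$2r$, and the rank cannot increase under reduction.
This shows that $2r \geq 2(d-n^2)$. \QED

\section{Existence of Commuting Approximants} \label{sec8}
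We can now prove Theorem~\ref{thmgen}. We choose $s \in K$ with
$s^{2n-1} = \eps^{4n}$ and put~$\sigma=|s|$. Then
\begin{equation} \label{sigma}
\sigma < |\eps|^2 \qquad \text{and} \qquad |[A,B]| \leq \sigma^{(2n-1)\,n} \:.
\end{equation}
All clusters refer to this value of~$\sigma$.

For a matrix $X \in M_n(\OO)$, we arrange the entries of
$\Id, X, \ldots, X^{j-1}$ as the rows of a $j \times n^2$ matrix. We denote
by~$\rho_j(X)$ the largest absolute value of its $j \times j$ minors. Then
$\rho_1(X)=1$ and $\rho_j(X) \leq 1$. By the Cayley--Hamilton theorem,
$\rho_{n+1}(X)=0$.

\begin{Lemma} \label{lemmapoly}
If $1 \leq j \leq n$ and $\rho_j(X)>0$, there is a monic polynomial~$p$ of degree~$j$
with $|p(X)| \leq \rho_{j+1}(X)/\rho_j(X)$.
\end{Lemma}
\Proof Choose~$j$ matrix positions whose minor has the absolute value~$\rho_j(X)$.
There is a unique monic~$p$ of degree~$j$ for which~$p(X)$ vanishes at these
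positions. The minors defining~$\rho_{j+1}(X)$ do not change if we replace the
row~$X^j$ by~$p(X)$. Hence the product of any other entry of~$p(X)$ with the chosen
minor is, up to a sign, one of these minors. \QED

For $1 \leq j \leq n$ we consider the following statement.
\begin{description}
\item[(S$_j$)] Over some admissible extension~$K_j$ of~$K$ there are
matrices~$A_j$, $B_j$ with $|A_j-A| \leq |\eps|$ and $|B_j-B| \leq |\eps|$, such
that~$A_j$ has at least~$j$ clusters, $\rho_j(A_j)>0$ and
\begin{equation} \label{induct}
\big| [A_j,B_j] \big| \;\leq\; \sigma^{(2n-1)(n+1-j)}\; \rho_j(A_j) \:.
\end{equation}
\end{description}
By~(\ref{sigma}), the original pair satisfies~{\bf (S$_1$)}. We now
assume~{\bf (S$_j$)} and distinguish two cases.

Suppose first that
\begin{equation} \label{case1}
\rho_{j+1}(A_j) \;\leq\; \sigma^{2n-1}\, \rho_j(A_j) \:.
\end{equation}
Then Lemma~\ref{lemmapoly} gives a monic polynomial~$p$ of degree~$j$ with
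$|p(A_j)| \leq \sigma^{2n-1}$, and~(\ref{induct}) gives
$|[A_j,B_j]| \leq \sigma^{2n-1}$. By Lemma~\ref{lemmastop} there is a commuting pair
at a distance at most $\sigma < |\eps|$ from~$(A_j,B_j)$. Its distance from~$(A,B)$
is at most~$|\eps|$, as required.

Suppose next that~(\ref{case1}) fails. Then~$j<n$, and the commutator
$C = [A_j,B_j]$ satisfies
\begin{equation} \label{Cbound}
|C| \;\leq\; \sigma^{(2n-1)(n-j)}\; \rho_{j+1}(A_j) \:.
\end{equation}
We shall prove~{\bf (S$_{j+1}$)}. Choose a set~$I$ of~$j+1$ matrix positions such
that the minor
\[ f(X) \;=\; \det \big( (X^m)_{ab} \big)_{0 \leq m \leq j,\; (a,b) \in I} \]
satisfies $|f(A_j)| = \rho_{j+1}(A_j) > 0$. For the pair
$(X,Y) = (A_j,B_j) + \eps z$ we impose the conditions
\begin{equation} \label{freeze}
[X,Y]_{ba} \;=\; C_{ba} \qquad \text{for all } (a,b) \notin I \:.
\end{equation}
These are $n^2-j-1$ polynomial equations over~$K_j$ for the~$2n^2$ entries of~$z$,
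and they hold at~$z=0$. We apply Lemma~\ref{lemmamax} with $d = n^2+j+1$ to these
equations and to~$f(X)$, regarded as a polynomial in~$z$. This gives an admissible
extension~$K_{j+1}$ and a solution~$z$ which is $d$-generic over~$K_j$, such that
\begin{equation} \label{fbig}
|f(X)| \;\geq\; \rho_{j+1}(A_j) \:.
\end{equation}
In particular, $\rho_{j+1}(X)>0$.

By~(\ref{syz}), the entries of the new commutator satisfy
\[ \sum_{a,b=1}^n (X^m)_{ab}\; [X,Y]_{ba} \;=\; 0 \qquad (0 \leq m \leq j) \:. \]
We solve these equations by Cramer's rule for the entries with $(a,b) \in I$.
Each of them is a linear combination of the entries in~(\ref{freeze}), and every
coefficient is, up to a sign, one of the minors defining~$\rho_{j+1}(X)$, divided
by~$f(X)$. Since $\rho_{j+1}(X) \geq |f(X)|$, we obtain a bound for all entries.
Together with~(\ref{fbig}) and~(\ref{Cbound}), it reads
\[ \big| [X,Y] \big| \;\leq\; \frac{\rho_{j+1}(X)}{|f(X)|}\; |C|
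\;\leq\; \sigma^{(2n-1)(n-j)}\; \rho_{j+1}(X) \:. \]
This is~(\ref{induct}) for~$j+1$. Since~$j<n$, it also shows that
$|[X,Y]| \leq \sigma^{2n-1} \leq \sigma^n$. Thus Proposition~\ref{prpcluster}
applies to the extension $K_j \subset K_{j+1}$, and~$X$ has at least $d-n^2 = j+1$
clusters. By the ultrametric inequality, the distance from~$(X,Y)$ to~$(A,B)$ is
still at most~$|\eps|$. Hence~{\bf (S$_{j+1}$)} holds with
$(A_{j+1},B_{j+1}) = (X,Y)$.

Since $\rho_{n+1}=0$, the inequality~(\ref{case1}) holds at the latest for~$j=n$.
This proves Theorem~\ref{thmgen}, and with it Theorem~\ref{thmlower}.

\end{document}
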